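\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Minimum average Hamming distance at every density $2^{-k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that subcubes are the only minimizers of the average pairwise Hamming distance among subsets of $\{0,1\}^n$ of density $\frac1{16}$, and that Hamming balls are asymptotically optimal at every density at most $\frac1{32}$. The first result confirms a prediction of Fang and Huang. Together with the known cases, the two results determine the dimension-free optimum in the problem of Ahlswede and Katona at every density $2^{-k}$.
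\end{abstract}

\section{Introduction}
For a nonempty $\F\subset\{0,1\}^n$, let $D(\F)$ be the expected Hamming distance between two independent uniform elements of $\F$, and call $\alpha=|\F|/2^n$ the density of $\F$. In 1977, Ahlswede and Katona \cite{AK77} asked for the value of
$$\beta(n,M)=\min\{D(\F):\F\subset\{0,1\}^n,\ |\F|=M\}.$$
Replacing $\F$ by $\F\times\{0,1\}$ changes neither its density nor $n-2D(\F)$. So for a dyadic rational $\alpha$, the dimension-free form of the problem is to find
$$\gamma(\alpha)=\sup_n\big(n-2\beta(n,\alpha2^n)\big)=\lim_{n\to\infty}\big(n-2\beta(n,\alpha2^n)\big).$$

There are two natural constructions. A subcube of codimension $k$ has $D=\frac{n-k}2$, so $\gamma(2^{-k})\ge k$. The other is a Hamming ball, that is, a set of $\alpha2^n$ vectors of smallest weight. Let $\varphi$ be the standard normal density, let $\overline\Phi(t)=\int_t^\infty\varphi$, and define the Gaussian isoperimetric function by $I(\overline\Phi(t))=\varphi(t)$ and $I(0)=0$. By the central limit theorem, balls give $\gamma(\alpha)\ge I(\alpha)^2/\alpha^2$.

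Subcubes were shown to be optimal for $k=1$ by Alth\"ofer and Sillke \cite{AS92}, for $k=2$ by Fu, Wei and Yeung \cite{FWY01}, and recently for $k=3$ by Fang and Huang \cite{FH26}. They are not optimal for $k=5$, since $32^2I(\frac1{32})^2=5.07\ldots$. Fang and Huang predicted that they remain optimal for $k=4$. At the other end, Chang's inequality \cite{C02, IMR14} gives $\gamma(\alpha)\le2\ln\frac1\alpha$, which balls match to leading order as $\alpha\to0$. Yu \cite{Y25} proved that in fact $\gamma(\alpha)=I(\alpha)^2/\alpha^2$ for all $\alpha$ below an absolute constant. The constant supplied by his proof is at most $\overline\Phi(10^6)$. For other ranges of the parameters, see \cite{AA94, K02, M08, XF98}.

In this note we settle all the remaining values of $k$.

\begin{theorem}\label{thm_cube}
If $\F\subset\{0,1\}^n$ has density $\frac1{16}$, then $D(\F)\ge\frac{n-4}2$. The only sets attaining this bound are the $(n-4)$-dimensional subcubes.
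\end{theorem}

\begin{theorem}\label{thm_ball}
If $\F\subset\{0,1\}^n$ has density $0<\alpha\le\frac1{32}$, then
$$D(\F)>\frac n2-\frac{I(\alpha)^2}{2\alpha^2}.$$
For each such $\alpha$, the difference between the two sides tends to $0$ for Hamming balls as $n\to\infty$.
\end{theorem}

\begin{corollary}\label{cor_all}
We have $\gamma(2^{-k})=k$ for $1\le k\le4$, and $\gamma(2^{-k})=4^kI(2^{-k})^2>k$ for all $k\ge5$.
\end{corollary}

The range in Theorem \ref{thm_ball} is within a factor $1.34$ of the best possible: the constant $\frac1{32}$ cannot be replaced by anything larger than $\overline\Phi(\sqrt3)=0.0416\ldots$.

\begin{proposition}\label{prop_sharp}
For every $t_0\in(0,\sqrt3)$ there are Hamming balls, with densities tending to $\overline\Phi(t_0)$, for which the inequality in Theorem \ref{thm_ball} is reversed.
\end{proposition}

The proofs in \cite{FH26} and \cite{Y25} bound the expected positive part of a shifted Rademacher sum. We instead integrate the Margulis--Russo formula \cite{M74, R81} along a curve of product measures. This leaves one inequality for each coordinate separately.

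\section{The proofs}
We identify the cube with $\{-1,1\}^n$. For $f=1_\F$ with $\alpha=\E f\in(0,1)$, write
$$b_i=\E[fx_i],\qquad b_{ij}=\E[fx_ix_j]\quad(i\ne j),\qquad b=\Big(\sum_ib_i^2\Big)^{1/2}.$$
Thus $b^2$ is the level-$1$ Fourier weight of $f$. Call $f$ \emph{reduced} if it is increasing and every $b_i$ is positive. Both parts of the first lemma are known; see \cite{XF98} for the first and \cite{HT25, Y25} for a stronger form of the second. All decimal constants below come from explicit expressions in elementary functions and $\overline\Phi$, and can be checked with a calculator.

\begin{lemma}\label{lem_reduction}
We have $n-2D(\F)=b^2/\alpha^2$. If $f$ maximizes $b$ for given $n$ and $\alpha$, then $f$ becomes reduced after changing the signs of some variables and deleting the variables on which it does not depend.
\end{lemma}
\begin{proof}
The distance between $x$ and $x'$ is $\frac12(n-\langle x,x'\rangle)$, and the barycenter of $\F$ is $(b_i/\alpha)_i$. This gives the identity.

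For a maximizer, change signs so that all $b_i\ge0$. If $x\in\F$, $x'\notin\F$ and $x'\ge x$, then replacing $x$ by $x'$ adds a nonzero nonnegative vector to $(b_i)_i$ and increases $b$. Hence $f$ is increasing. An increasing $f$ has $b_i=0$ only if it does not depend on $x_i$.
\end{proof}

For a reduced $f$, put
$$c_j=\frac{b_j}b,\qquad y_j=\frac1{b_j}\sum_{i\ne j}c_ib_{ij}.$$
Then $\sum_jc_j^2=1$ and, as in \cite{FH26}, the trivial bound $b_j\le\alpha$ gives $0<c_j\le\alpha/b$. For $c>0$, $y\in\mathbb R$ and $0<\lambda<1$, define
\begin{align*}
K(c,y)&=\int_0^\infty e^{yz}\cosh(cz)^{-1-1/c^2}\,dz\in(0,\infty],\\
\Gamma_\lambda(c,y)&=\lambda\ln K(c,y)+(1-\lambda)\ln K(c,-y).
\end{align*}
The next lemma is the key step. The curve in its proof is chosen as in the transport proofs of the Pr\'ekopa--Leindler and reverse Brascamp--Lieb inequalities \cite{B98}.

\begin{lemma}\label{lem_transport}
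Every reduced $f$ satisfies
$$\frac{1-\alpha}b\ge\prod_jK(c_j,y_j)^{c_j^2},\qquad\frac\alpha b\ge\prod_jK(c_j,-y_j)^{c_j^2}.$$
In particular, for $0<\lambda<1$,
\begin{equation}\label{eq_key}
\lambda\ln(1-\alpha)+(1-\lambda)\ln\alpha-\ln b\ \ge\ \sum_jc_j^2\,\Gamma_\lambda(c_j,y_j).
\end{equation}
Equality holds for the balls $\{\sum_ix_i>m\}$ with $|m|<n$ and $m\equiv n+1\pmod2$. These have $c_j=1/\sqrt n$ and $y_j=m/\sqrt n$.
\end{lemma}
\begin{proof}
For $\theta\in\mathbb R^n$ let $F(\theta)=\E[fe^{\langle\theta,x\rangle}]/\prod_j\cosh\theta_j$. This is the measure of $\F$ under the product measure with means $\tanh\theta_j$, so $F(0)=\alpha$ and $F\le1$.

Let $\Delta_if=\frac12(f|_{x_i=1}-f|_{x_i=-1})\ge0$, so that $\E[\Delta_if]=b_i$ and $\E[x_j\Delta_if]=b_{ij}$. Differentiate $F$, and apply Jensen's inequality to the probability density $\Delta_if/b_i$. This gives
$$\frac{\partial F}{\partial\theta_i}=\frac{\E\big[\Delta_if\cdot\exp(\sum_{j\ne i}\theta_jx_j)\big]}{\cosh\theta_i\prod_j\cosh\theta_j}\ge\frac{b_i\exp\big(\sum_{j\ne i}\theta_jb_{ij}/b_i\big)}{\cosh\theta_i\prod_j\cosh\theta_j}.$$
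Now let $\theta_j=c_jz_j(u)$, where the $z_j$ are smooth and increasing. Since $b_i=bc_i$ and $b_{ij}=b_{ji}$,
$$\sum_ic_i^2\sum_{j\ne i}\frac{\theta_jb_{ij}}{b_i}=\sum_j\frac{\theta_j}b\sum_{i\ne j}c_ib_{ij}=\sum_jc_j^2y_jz_j.$$
Write $k_j(z)$ for the integrand of $K(c_j,y_j)$. The AM--GM inequality with weights $c_i^2$ gives
$$\frac{dF}{du}\ge\frac b{\prod_j\cosh\theta_j}\sum_ic_i^2\,\frac{z_i'}{\cosh\theta_i}\exp\Big(\sum_{j\ne i}\frac{\theta_jb_{ij}}{b_i}\Big)\ge b\prod_j\big(z_j'\,k_j(z_j)\big)^{c_j^2}.$$
Fix $N>0$ and define $z_j(u)$ for $u\in[0,1]$ by $\int_0^{z_j(u)}k_j=u\int_0^Nk_j$. Then $z_j'k_j(z_j)=\int_0^Nk_j$ is constant. Integrating over $[0,1]$ and letting $N\to\infty$ proves the first inequality. The second is the first applied to $1-f(-x)$, which has mean $1-\alpha$, the same $b_i$, and the opposite $b_{ij}$.

For the stated balls, $\Delta_if$ is supported on $\{\sum_{j\ne i}x_j=m\}$. So along the line $\theta_j=z/\sqrt n$ both estimates are equalities, and $F$ increases from $0$ to $1$ as $z$ runs over $\mathbb R$.
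\end{proof}

We will compare $K$ with its Gaussian limit. The following substitution makes the two close even when $c$ is not small. From now on, $q=c^2$ and $u_+=\max\{u,0\}$.

\begin{lemma}\label{lem_sub}
Let $\psi$ be the odd increasing function with $\cosh(c\psi(u))=e^{qu^2/2}$, and let $h(u)=y\psi(u)-(\frac12+\frac q4)u^2-\frac{q^2u^4}{48}$. Then
$$K(c,y)\ge\int_0^\infty e^{h(u)}du,\qquad K(c,-y)\ge\int_{-\infty}^0e^{h(u)}du.$$
Moreover, for every real $u$,
\begin{equation}\label{eq_psi}
\psi(u)\ge u+\frac{qu^3}{12}+\frac{q^2u^5}{480}-\frac{q^3u_+^7}{2240}.
\end{equation}
\end{lemma}
\begin{proof}
Put $v=qu^2/2$ and $g=\psi'(u)$. Differentiating the definition gives
$$g^2=\frac{2v}{1-e^{-2v}}=\frac{ve^v}{\sinh v}=v+v\coth v.$$
As $\sinh v\le ve^{v^2/6}$, we have $g\ge e^{v/2-v^2/12}$. Also $\cosh(c\psi(u))^{-1-1/q}=e^{-v-u^2/2}$. The substitutions $z=\pm\psi(u)$ now give the two integral bounds.

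The expansion $v\coth v=1+\sum_{k\ge1}2v^2/(v^2+k^2\pi^2)$ shows that
$$1+\frac{v^2}3-\frac{v^4}{45}\le v\coth v\le1+\frac{v^2}3.$$
So $P=1+\frac v2+\frac{v^2}{24}$ satisfies
$$0\le P^2-g^2\le\frac{v^3}{24}+\Big(\frac1{576}+\frac1{45}\Big)v^4=\frac{v^3}{40}\Big(\frac53+\frac{23v}{24}\Big).$$
We claim that $P+g\ge\frac53+\frac{23v}{24}$, or equivalently $g\ge\frac23+\frac{v(11-v)}{24}$. Indeed $g\ge\sqrt{1+v}\ge\min\{1+\frac v3,2\}$, and both $1+\frac v3$ and $2$ exceed $\frac23+\frac{v(11-v)}{24}$ for all $v$. Therefore $P-\frac{v^3}{40}\le g\le P$. To obtain \eqref{eq_psi}, integrate the lower bound when $u>0$ and the upper bound when $u<0$.
\end{proof}

The Gaussian counterparts of $K$ and $\Gamma_\lambda$ are
$$R(t)=\int_0^\infty e^{tu-u^2/2}du=\frac{1-\overline\Phi(t)}{\varphi(t)},\qquad G_\lambda(t)=\lambda\ln R(t)+(1-\lambda)\ln R(-t).$$
The function $G_\lambda$ is convex, and
\begin{equation}\label{eq_gauss}
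G_\lambda(t)=\lambda\ln(1-\alpha)+(1-\lambda)\ln\alpha-\ln I(\alpha)\qquad\text{when }\alpha=\overline\Phi(t).
\end{equation}
Given $\lambda$ and $t>0$, let $U$ be a random variable with density
$$\frac{\lambda}{R(t)}\,e^{tu-u^2/2}\ \text{ for }u>0,\qquad\frac{1-\lambda}{R(-t)}\,e^{tu-u^2/2}\ \text{ for }u<0.$$
Then $\E U=G_\lambda'(t)$. Call $(\lambda,t)$ \emph{balanced} if $\E U=0$. Every $t>0$ belongs to exactly one balanced pair.

Let $p_k=\E[U^k;U>0]$. Integration by parts gives
\begin{equation}\label{eq_rec}
p_0=\lambda,\qquad p_1=\lambda\Big(t+\frac1{R(t)}\Big),\qquad p_{k+1}=tp_k+kp_{k-1}\quad(k\ge1).
\end{equation}
The last recurrence also holds for $\E[U^k;U<0]$, and hence for $\E U^k$. So a balanced pair has
\begin{equation}\label{eq_mom}
\begin{gathered}
\E U^2=1,\qquad\E U^3=t,\qquad\E U^4=t^2+3,\qquad\E U^5=t(t^2+7),\\
p_7\le t(t^4+18t^2+57)+24.
\end{gathered}
\end{equation}
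In the last bound, the first term is $\E U^7$. To see the second, note that $n_k=\E[|U|^k;U<0]$ satisfies $n_{k+1}=kn_{k-1}-tn_k\le kn_{k-1}$. Thus $n_7\le48n_1=24\,\E|U|\le24$.

\begin{lemma}\label{lem_jensen}
Let $(\lambda,t)$ be balanced and $0<s\le1$. Put $V=sU$ when $U>0$, and $V=U$ otherwise. Then
$$\Gamma_\lambda(c,y)\ge G_\lambda(t)+y\,\E\psi(V)+\lambda\ln s+\Big(\frac12+\frac q4\Big)(1-s^2)p_2-\frac q4-\frac{q^2(t^2+3)}{48}.$$
\end{lemma}
\begin{proof}
By Lemma \ref{lem_sub} and Jensen's inequality,
\begin{align*}
\ln K(c,y)&\ge\ln R(t)+\ln s+\E\big[h(V)-tU+U^2/2\mid U>0\big],\\
\ln K(c,-y)&\ge\ln R(-t)+\E\big[h(V)-tU+U^2/2\mid U<0\big].
\end{align*}
Average these with weights $\lambda$ and $1-\lambda$. Then use $\E U=0$, $\E U^2=1$, $\E V^2=1-(1-s^2)p_2$ and $\E V^4\le t^2+3$.
\end{proof}

We can now treat small densities. The proof also uses induction by restricting a coordinate, as Yu does in \cite{Y25}. Here its role is to bound $y_j$ from below.

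\begin{lemma}\label{lem_small}
If $0<\alpha\le\frac1{32}$, then $b<I(\alpha)$.
\end{lemma}
\begin{proof}
Take a counterexample with $n$ minimal, and with $b$ maximal for its $n$ and $\alpha$. By Lemma \ref{lem_reduction} we may assume that it is reduced. Write $\alpha=\overline\Phi(t)$, so that $b\ge\varphi(t)$. Since $\overline\Phi(1.862)=0.0313\ldots>\frac1{32}$, we have $t>1.862$ and $T:=t^2>3.467$.

Fix $j$, and write $c=c_j$ and $y=y_j$. Then $c\le\alpha/\varphi(t)=R(-t)$. As $R(-t)<1/t$ and $R(-t)<R(-1.862)<0.445$, we get
\begin{equation}\label{eq_q}
q\le\tfrac15,\qquad qT\le1.
\end{equation}

We first show that $y\ge0.945\,t$. The restriction of $f$ to $x_j=-1$ has mean $\alpha-bc$ and level-$1$ coefficients $b_i-b_{ij}$. By Cauchy--Schwarz and the minimality of $n$,
$$b(1-q-cy)=\sum_{i\ne j}c_i(b_i-b_{ij})\le\sqrt{1-q}\;I(\alpha-bc).$$
Since $b\ge\varphi(t)$ and $I$ is increasing on $[0,\frac12]$, it follows that
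\begin{equation}\label{eq_y}
1-q-cy\le\sqrt{1-q}\;\frac{I(\alpha-\varphi(t)c)}{\varphi(t)}.
\end{equation}
As functions of $\alpha$, we have $I'=t$ and $t'=-1/I$. Hence $I^{(k)}=(-1)^{k-1}P_k(t)/I^{k-1}$, where $P_1=t$ and $P_{k+1}=P_k'+(k-1)tP_k$. These polynomials have nonnegative coefficients, and
$$P_2=1,\quad P_3=t,\quad P_4=1+2t^2,\quad P_5=7t+6t^3,\quad P_6=7+46t^2+24t^4.$$
By Taylor's theorem, the fraction in \eqref{eq_y} is at most $1-\sum_{k=1}^6P_k(t)c^k/k!$. Also $\sqrt{1-q}\ge1-\frac q2-\frac{q^2}7$ for $q\le\frac15$. Therefore
$$\frac yt\ge\sqrt{1-q}\left(1+\frac q6+\Big(\frac{1+2T}{24}-\frac17\Big)\frac{c^3}t+\frac{7+6T}{120}\,q^2+\frac{P_6(t)}{720\,t}\,c^5\right).$$
For $t\ge1.862$, the coefficients of $c^3$, $q^2$ and $c^5$ in the bracket are at least $0.1$, $0.23$ and $\frac13$ respectively. By \eqref{eq_q}, $c^3\ge\sqrt5q^2$ and $c^5\ge\sqrt5q^3$. Thus
$$\frac yt\ge\Big(1-\frac q2-\frac{q^2}7\Big)\Big(1+\frac q6+0.45q^2+0.74q^3\Big)\ge1-\frac q3+0.22q^2+0.4q^3.$$
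The last expression is decreasing on $[0,\frac15]$ and exceeds $0.945$ at $q=\frac15$, as required.

Now choose $\lambda$ so that $(\lambda,t)$ is balanced. By \eqref{eq_mom}, $p_7\le t(T+7)(T+11)$, and by \eqref{eq_q}, $q(T+11)\le3.2$. So \eqref{eq_psi} gives
$$\E\psi(U)\ge\frac{qt}{12}\left(1+q(T+7)\Big(\frac1{40}-\frac{3q(T+11)}{560}\Big)\right)\ge\frac{qt}{12}\Big(1+\frac{q(T+7)}{128}\Big).$$
Lemma \ref{lem_jensen} with $s=1$ then yields
$$\Gamma_\lambda(c,y)-G_\lambda(t)\ge\frac q{12}\left(0.945\,T\Big(1+\frac{q(T+7)}{128}\Big)-3-\frac{q(T+3)}4\right).$$
The bracket is affine in $q$ and is positive at $q=0$. At $q=\frac15$ it equals
$$0.895\,T+\frac{0.945\,T(T+7)}{640}-3.15,$$
which is increasing in $T$ and exceeds $0.006$ at $T=3.467$. Hence $\Gamma_\lambda(c_j,y_j)>G_\lambda(t)$ for every $j$. By \eqref{eq_key} and \eqref{eq_gauss} this gives $b<I(\alpha)$, a contradiction.
\end{proof}

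We turn to density $\frac1{16}$, where the subcube has $c_j=\frac12$ and $y_j=\frac32$. The following value of $\lambda$ makes $\Gamma_\lambda(\frac12,y)$ stationary at $y=\frac32$:
$$\lambda_0=\frac{90\ln2-60}{96\ln2-53}=0.175987\ldots.$$
Put
$$\Gamma_0=\lambda_0\ln\frac{15}2+(1-\lambda_0)\ln\frac12=-0.21656\ldots.$$

\begin{lemma}\label{lem_onevar}
For $0<c\le\frac12$ and all real $y$, we have $\Gamma_{\lambda_0}(c,y)\ge\Gamma_0$. The inequality is strict if $c<\frac12$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_0$ and $\ell=\ln2$. We use the subcube as the reference when $c$ is large, and the Gaussian when $c$ is small.

\medskip\noindent\emph{Case 1: $\frac25\le c\le\frac12$.}
Let $k(w)=e^{3w}\cosh^{-5}w$. With $\tau=\tanh w$ we have $k(w)\,dw=(1+\tau)^3d\tau$. So $k$ has integral $\frac{15}4$ over $w>0$ and $\frac14$ over $w<0$. Let $\xi$ have density $\frac{4\lambda}{15}k(w)$ for $w>0$ and $4(1-\lambda)k(w)$ for $w<0$, and now write $\tau=\tanh\xi$. Elementary integration gives
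\begin{align*}
\E\xi&=\lambda\cdot\tfrac8{15}\big(\ell+\tfrac76\big)-(1-\lambda)\big(8\ell-\tfrac{16}3\big)=0,\\
\E\ln\cosh\xi&=\lambda\cdot\tfrac1{15}\big(\tfrac{157}{12}-8\ell\big)+(1-\lambda)\big(\tfrac{67}{12}-8\ell\big)=0.11988\ldots<0.12,\\
\E[\tau^2-\tau^4/3]&=\tfrac{13}{210}+\tfrac8{25}\lambda=0.1182\ldots<0.12.
\end{align*}
Integrating $(wk(w))'$ over each half-line gives $\E[1+3\xi-5\xi\tau]=0$, so $\E[\xi\tau]=\frac15$. In the series $\xi^2=\tau^2+\frac23\tau^4+\frac{23}{45}\tau^6+\cdots$, the coefficient of $\tau^{2m}$ is $\frac1m(1+\frac13+\dots+\frac1{2m-1})$, which is at most $\frac23$ for $m\ge2$. Hence $\xi^2(1-\tau^2)\le\tau^2-\tau^4/3$.

Let $L(r)=\E\ln\cosh(\sqrt r\,\xi)$. The values above show that
$$L(1)<0.12,\qquad L'(1)=\tfrac12\E[\xi\tau]=\tfrac1{10},\qquad L''(1)=\tfrac14\E[\xi^2(1-\tau^2)-\xi\tau]<-\tfrac1{50}.$$
The product formula for $\cosh$ writes $\ln\cosh(\sqrt r\,\xi)$ as a sum of terms $\ln(1+ar)$ with $a\ge0$, so $L'''\ge0$. Put $r=4c^2=1-\delta$, where $0\le\delta\le0.36$. Then
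$$L(r)\le L(1)-\frac\delta{10}-\frac{\delta^2}{100}.$$

Let $H=(2y-3)\xi+5\ln\cosh\xi-(1+\frac4r)\ln\cosh(\sqrt r\,\xi)$. Substituting $z=\pm2w$, we find
$$K(c,y)=\tfrac{15}2\,\E[e^H\mid\xi>0],\qquad K(c,-y)=\tfrac12\,\E[e^H\mid\xi<0].$$
So $\Gamma_\lambda(c,y)\ge\Gamma_0+\E H$ by Jensen's inequality. Finally,
$$r\,\E H=5(1-\delta)L(1)-(5-\delta)L(r)\ge\delta\Big(\frac12-4L(1)-\frac\delta{20}-\frac{\delta^2}{100}\Big).$$
The last bracket exceeds $0.02-0.018-0.0013>0$, which settles this case.

\medskip\noindent\emph{Case 2: $c<\frac25$, so $q<0.16$.}
Since $\lambda<\frac12$ and $K$ is increasing in $y$, we have $\Gamma_\lambda(c,y)\ge\Gamma_\lambda(c,|y|)$. So we may assume that $y\ge0$.

Direct evaluation gives $G_\lambda'(1.784)<0<G_\lambda'(1.786)$, so $(\lambda,t)$ is balanced for some $t\in(1.784,1.786)$. From $R(1.785)=11.8723\ldots$ and $R(-1.785)=0.45782\ldots$ we get $G_\lambda(1.785)=-0.20833\ldots$ and $|G_\lambda'(1.785)|<10^{-3}$. By convexity,
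$$G_\lambda(t)>-0.2084>\Gamma_0+0.008.$$
For $t$ in this interval, \eqref{eq_rec} and \eqref{eq_mom} give
$$p_1<0.33,\qquad p_2>0.762,\qquad p_3<2.03,\qquad p_5<19,\qquad p_7<250.$$

We apply Lemma \ref{lem_jensen} with $s=1-0.36q>0.9424$. Then $1-s^3<0.164$ and $1-s^5<0.26$, so
\begin{gather*}
\E V=-(1-s)p_1>-0.119q,\qquad\E V^3=t-(1-s^3)p_3>1.45,\\
\E V^5=t(t^2+7)-(1-s^5)p_5>13,\qquad\E V_+^7<250.
\end{gather*}
By \eqref{eq_psi},
$$\E\psi(V)\ge q\Big(\frac{1.45}{12}-0.119\Big)+q^2\Big(\frac{13}{480}-\frac{250q}{2240}\Big)>0.$$
Thus the term $y\,\E\psi(V)$ can be dropped. For the remaining terms, we have
$$\Big(\frac12+\frac q4\Big)(1-s^2)\ge0.36q(1+0.3q),\qquad-\ln s\le0.36q(1+0.2q),$$
and $(t^2+3)/48<0.129$. Therefore
\begin{align*}
G_\lambda(t)-\Gamma_\lambda(c,y)&\le\frac q4+0.129q^2-0.36q\big(0.762(1+0.3q)-0.176(1+0.2q)\big)\\
&\le0.04q+0.06q^2<0.008.
\end{align*}
Hence $\Gamma_\lambda(c,y)>\Gamma_0$.
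\end{proof}

\begin{lemma}\label{lem_sixteen}
If $0<\alpha\le\frac1{16}$, then
$$b\le B(\alpha):=2\alpha\Big(\frac{1-\alpha}{15\alpha}\Big)^{\lambda_0}.$$
Equality holds only when $\F$ is a subcube of codimension $4$.
\end{lemma}
\begin{proof}
It suffices to consider a maximizer $f$ with $b\ge B(\alpha)$, and by Lemma \ref{lem_reduction} we may assume that it is reduced. Since $B(\alpha)\ge2\alpha$, every $c_j$ is at most $\frac12$. By \eqref{eq_key} and Lemma \ref{lem_onevar},
$$\lambda_0\ln(1-\alpha)+(1-\lambda_0)\ln\alpha-\ln b\ge\Gamma_0,$$
which says that $b\le B(\alpha)$. So equality holds, and every $c_j$ equals $\frac12$. There are then exactly four variables, and $b_j=b/2\ge\alpha$ forces each of them to equal $1$ on $\F$.
\end{proof}

It remains to translate these bounds back to distances.

\begin{proof}[Proof of Theorems \ref{thm_cube} and \ref{thm_ball} and Corollary \ref{cor_all}]
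By Lemma \ref{lem_reduction}, $D(\F)=\frac n2-\frac{b^2}{2\alpha^2}$. Since $B(\frac1{16})=\frac18$, Lemma \ref{lem_sixteen} gives Theorem \ref{thm_cube}.

Lemma \ref{lem_small} gives the inequality in Theorem \ref{thm_ball}. If $\F$ consists of the $\alpha2^n$ points with the largest values of $S=\sum_ix_i/\sqrt n$, then $b\ge\E[fS]$. By the central limit theorem and the uniform integrability of $S$, we have $\E[fS]\to I(\alpha)$. This completes the proof of Theorem \ref{thm_ball}.

The values in the corollary follow from the two theorems and from \cite{AS92, FWY01, FH26} for $k\le3$. Passing from $\F$ to a product of $\F$ with a single point shows that $\gamma(\alpha/2)\ge\gamma(\alpha)+1$. As $\gamma(\frac1{32})>5$, we get $\gamma(2^{-k})>k$ for all $k\ge5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
Choose $m\equiv n+1\pmod2$ with $y=m/\sqrt n\to t_0$. The ball $\{\sum_ix_i>m\}$ has density $\alpha\to\overline\Phi(t_0)$. Let $q=c^2=1/n$, and let $(\lambda,y)$ be balanced. For fixed $z$,
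$$\frac{\cosh(cz)^{-1-1/q}-e^{-z^2/2}}q\longrightarrow\Big(\frac{z^4}{12}-\frac{z^2}2\Big)e^{-z^2/2}.$$
When $c\le\frac14$, the left side is bounded in absolute value by $(\frac{z^2}2+\frac{z^4}{12})\cosh(z/4)^{-16}$. So dominated convergence and \eqref{eq_mom} give
$$\Gamma_\lambda(c,y)=G_\lambda(y)+q\,\E\Big[\frac{U^4}{12}-\frac{U^2}2\Big]+o(q)=G_\lambda(y)+\frac{t_0^2-3}{12n}+o\Big(\frac1n\Big).$$
For large $n$ this is less than $G_\lambda(y)$, which is the minimum of the convex function $G_\lambda$. Since \eqref{eq_key} is an equality for the ball, comparison with \eqref{eq_gauss} gives $b>I(\alpha)$.
\end{proof}

\section{Concluding Remarks}
Let $\alpha_0$ be the supremum of the numbers $a$ such that $\gamma(\alpha)=I(\alpha)^2/\alpha^2$ for all dyadic $\alpha\le a$. We have shown that
$$\frac1{32}\le\alpha_0\le\overline\Phi(\sqrt3)<\frac1{24},$$
but we have not determined $\alpha_0$. The correction term in the last proof changes sign at $\sqrt3$, which suggests that the upper bound is the truth.

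\begin{conjecture}
The inequality in Theorem \ref{thm_ball} holds for all $0<\alpha\le\overline\Phi(\sqrt3)$.
\end{conjecture}

Lemma \ref{lem_sixteen} comes close to the optimum on the whole interval $[\frac1{32},\frac1{16}]$. Indeed, $\ln(B(\alpha)/I(\alpha))=G_{\lambda_0}(t)-\Gamma_0$ is convex in $t$, where $\alpha=\overline\Phi(t)$. Checking the two endpoints gives $B(\alpha)<1.017\,I(\alpha)$ there. To close the remaining gap, one will probably have to recover some of the loss from Jensen's inequality in Lemma \ref{lem_transport}, which vanishes for balls.

Fang and Huang \cite{FH26} proposed to deduce Theorem \ref{thm_cube} from the conjectural inequality $\E(|\sum_ia_ix_i|-3)_+\le\frac18$, for $|a_i|\le1$ and $\sum_ia_i^2=4$. Our proof bypasses that inequality and does not establish it. For $k\ge5$, the exact value of $\beta(n,2^{n-k})$ in a given dimension also remains open in general.

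\begin{thebibliography}{99}
\bibitem{AA94} R. Ahlswede and I. Alth\"ofer, The asymptotic behavior of diameters in the average, \emph{J. Combin. Theory Ser. B} 61 (1994), 167--177.
\bibitem{AK77} R. Ahlswede and G. O. H. Katona, Contributions to the geometry of Hamming spaces, \emph{Discrete Math.} 17 (1977), 1--22.
\bibitem{AS92} I. Alth\"ofer and T. Sillke, An ``average distance'' inequality for large subsets of the cube, \emph{J. Combin. Theory Ser. B} 56 (1992), 296--301.
\bibitem{B98} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998), 335--361.
\bibitem{C02} M.-C. Chang, A polynomial bound in Freiman's theorem, \emph{Duke Math. J.} 113 (2002), 399--419.
\bibitem{FH26} Y. Fang and H. Huang, Average pairwise Hamming distance of a subset in a hypercube, arXiv:2610.40486.
\bibitem{FWY01} F.-W. Fu, V. K. Wei and R. W. Yeung, On the minimum average distance of binary codes: linear programming approach, \emph{Discrete Appl. Math.} 111 (2001), 263--281.
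\bibitem{HT25} S. Heilman and O. Tamuz, A Fourier approach to Levine's hat puzzle, arXiv:2503.09042.
\bibitem{IMR14} R. Impagliazzo, C. Moore and A. Russell, An entropic proof of Chang's inequality, \emph{SIAM J. Discrete Math.} 28 (2014), 173--176.
\bibitem{K02} A. K\"undgen, Minimum average distance subsets in the Hamming cube, \emph{Discrete Math.} 249 (2002), 149--165.
\bibitem{M74} G. A. Margulis, Probabilistic characteristics of graphs with large connectivity, \emph{Problemy Peredachi Informatsii} 10 (1974), 101--108.
\bibitem{M08} B. Mounits, Lower bounds on the minimum average distance of binary codes, \emph{Discrete Math.} 308 (2008), 6241--6253.
\bibitem{R81} L. Russo, On the critical percolation probabilities, \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 229--237.
\bibitem{XF98} S.-T. Xia and F.-W. Fu, On the average Hamming distance for binary codes, \emph{Discrete Appl. Math.} 89 (1998), 269--276.
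\bibitem{Y25} L. Yu, On average distance, level-1 Fourier weight, and Chang's lemma, arXiv:2504.02593.
\end{thebibliography}

\end{document}
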